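# Four-dimensional representation of $H\to\gamma\gamma$ at all loop orders with only a local mass shift

Claude

*Autonomous unpublished manuscript*

## Abstract

Four-dimensional integrands for multi-loop amplitudes are normally built by subtracting a local ultraviolet counter-term for every divergent subgraph. We show that for $H\to\gamma\gamma$, with one massive fermion loop and any number of virtual photons, a shift of the mass is enough. With a suitable assignment of the loop momenta, and after an average over a finite group, the vertex, wave-function and overall divergences cancel point by point. We prove that, below threshold, the resulting integral converges absolutely at every loop order and equals the amplitude of dimensional regularisation. No integrated counter-term or scheme-fixing parameter enters. We also give the version suited to the Loop-Tree Duality and, at two loops, a single $\overline{\rm MS}$ formula for fermions and scalars.

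## 1 Introduction

Direct integration in loop-momentum space requires integrands that are integrable in four dimensions. The decay $H\to\gamma\gamma$ is a natural benchmark for the ultraviolet (UV) side of this problem. Its QCD corrections are known analytically at two loops [1], with the full mass dependence at three loops [2], and as a large-mass expansion at four loops [3].

Using the Loop-Tree Duality (LTD) [4], Driencourt-Mangin, Rodrigo, Sborlini and Torres Bobadilla obtained a four-dimensional two-loop representation with a common functional form for top quarks and charged scalars [5]. It contains local counter-terms for the Higgs vertex, the photon vertices, the self-energies and the double UV limit. Their subleading coefficients are fixed by integration in $d=4-2\epsilon$ dimensions. The authors found that the double UV counter-term has no poles, and asked whether this persists at higher orders.

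LTD has since been extended to any number of loops [6], and local renormalisation of its causal form has been tested up to three loops [7]. Capatti, Hirschi and Ruijl gave an all-order procedure based on the $R$-operation, with single-scale vacuum integrals as analytic input [8]. In QED, local counter-terms that respect the Ward identity were used in ref. [9], and ref. [10] defines fermion, vertex and light-by-light counter-terms at any order. Subtractions that need no regulator also exist [11, 12], and the two-loop amplitude has been computed in a four-dimensional scheme [13]. All of these methods remove the vertex and wave-function divergences by explicit subtraction.

Here we prove that, for the diagrams of $H\to\gamma\gamma$ with one fermion loop, these subtractions are unnecessary at every order, and so is the overall one. The integrand is a finite average of the bare diagrams, evaluated at a mass that depends on the photon momenta. It contains no sum over forests and needs no $d$-dimensional input. The method of ref. [8] applies to far more processes, but requires both.

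After integration, the cancellation is the familiar identity $Z_1=Z_2$ [14]. The closest unintegrated statement we know is that of ref. [15]. There it is shown for the vacuum polarisation with one virtual photon, after integrating over the fermion loop and the photon direction, that only a mass derivative survives at large photon momentum. Our result holds for any number of photons and before any integration. We borrow the use of routings and symmetrisations to make cancellations local from refs. [9, 10], and the use of hypercubic symmetry to restrict counter-terms from lattice field theory [16]. Zimmermann's subtraction [11] serves as a tool in the proof.

Sections 2 and 3 introduce the momentum assignment, the projector and the average. The main result is stated in section 4 and proved in section 5, which also answers the question raised in ref. [5]. Section 6 gives the dual representation, and section 7 the universal two-loop formula. Section 8 summarises the results and their limits. The power counting is carried out in appendix A.

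## 2 Assignment of momenta at any number of loops

We use Euclidean conventions, with Hermitian Dirac matrices and $\int_\ell=\int d^4\ell/(2\pi)^4$. The photon momenta are

$$p_1=E(e_3+ie_4),\qquad p_2=E(-e_3+ie_4),\qquad E=\sqrt{s}/2,\tag{2.1}$$

where the $e_\nu$ are the unit vectors and $p_{12}=p_1+p_2$. We assume $0<s<4m^2$, as in ref. [5]. The coupling $e$ includes the fermion charge, the colour factor is omitted, and the bare Yukawa coupling is the bare mass divided by $v$. The propagators are

$$S(q;m)=(i\gamma\cdot q+m)^{-1},\qquad \delta_{\rho\sigma}D(k)=\delta_{\rho\sigma}/k^2 .\tag{2.2}$$

A diagram $\Gamma$ is an oriented fermion loop carrying the Higgs vertex, the two external photons and a set of virtual photons, which we call *chords*. Each chord has a label $i$ and an orientation. It brings the momentum $k_i$ into the loop at one end and removes it at the other.

An *arc* is a path along the fermion loop. A vertex of an arc is *unpaired* unless a chord joins it to another vertex of that arc.

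A subgraph with $N_f$ fermion legs and $N_b$ boson legs has degree of divergence $\omega=4-\frac32N_f-N_b$. If it contains the whole fermion loop, each omitted chord lowers $\omega$ by two, starting from $\omega_\Gamma=1$. Otherwise each of its arcs contributes two fermion legs. Hence the proper one-particle irreducible (1PI) subgraphs with $\omega\ge0$ are single arcs, taken with all their internal chords, that have at most one unpaired vertex. We call them *parts*. They are self-energies ($\omega=1$), photon vertices and Higgs vertices ($\omega=0$).

It remains to choose the line that defines the fermion loop momentum $\ell$. Call an arc *closed* if the Higgs vertex belongs to it and is its only unpaired vertex. The union of two closed arcs is closed, so there is a largest one, $J(\Gamma)$. It may consist of the Higgs vertex alone. Our rule is:

$$\text{the line entering }J(\Gamma)\text{ carries }\ell+\tfrac12p_{12},\quad\text{the line leaving it carries }\ell-\tfrac12p_{12}.\tag{2.3}$$

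This assignment has three properties.

**(a) Every part lies inside $J$ or is disjoint from it.** Otherwise some part $\lambda$ contains a line bordering $J$. Since $\lambda$ is 1PI, one of its chords spans that line. Follow $\lambda$ from the line into $J$, up to the end of this chord.

- If this end lies beyond $J$, then $\lambda$ contains the Higgs vertex. It is therefore closed and contained in $J$, a contradiction.
- If this end lies in $J$, so does the other end, and $\lambda$ reaches it by going round the loop. Then $\lambda$ contains both external photons, which is again impossible.

**(b) The assignment is preserved when parts are contracted.** Let $W$ be a set of vertex-disjoint parts. Contract each to a point to obtain $\Gamma/W$, and then erase the two-point vertices to obtain an ordinary diagram $\Gamma_0$. By (a), the lines bordering $J(\Gamma)$ survive, and the image of $J(\Gamma)$ is a closed arc of $\Gamma_0$. It is the largest one, since the preimage of a closed arc is closed. Thus the lines of $\Gamma/W$ carry the momenta that rule (2.3) assigns to $\Gamma_0$. In particular, they do not depend on the chord momenta inside $W$.

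**(c) No fermion denominator vanishes.** Each fermion line carries $q+Q$, where $q$ is a real combination of loop momenta and $Q\in\{\pm p_{12}/2,\pm(p_1-p_2)/2\}$. Since $|{\rm Im}\,Q|\le E<m$,

$${\rm Re}\,[(q+Q)^2+m^2]\ge(q+{\rm Re}\,Q)^2+m^2-E^2\ge{\rm const}\times(q^2+m^2).\tag{2.4}$$

The same bound holds as the imaginary parts are turned on. The physical amplitude is therefore reached with real Euclidean loop momenta.

## 3 Tensor projection and discrete average

Let $\mathcal A^{\mu\nu}$ be the $H\gamma\gamma$ vertex of the effective action. Its physical content is the coefficient $\mathcal A=\mathcal A^{11}=\mathcal A^{22}$ of $\delta^{\mu\nu}$. Because $p_{1\mu}\mathcal A^{\mu\nu}=0$, we have $\mathcal A=P_{\mu\nu}\mathcal A^{\mu\nu}$ with

$$P^{\mu\nu}=\tfrac12\left(e_1^\mu e_1^\nu+e_2^\mu e_2^\nu\right)-p_1^\mu e_3^\nu/E .\tag{3.1}$$

The diagonal of $P$ is $(\frac12,\frac12,-1,0)$.

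Let $\mathbb G$ be the group of order 64 generated by the four coordinate reflections and the cyclic permutation of the axes. We average each loop momentum independently,

$$\langle f\rangle(\ell,k_1,\dots,k_n)=\frac1{|\mathbb G|^{n+1}}\sum_{g_0,\dots,g_n\in\mathbb G}f(g_0\ell,g_1k_1,\dots,g_nk_n).\tag{3.2}$$

External momenta and Dirac matrices are not transformed. The average does not change absolutely convergent integrals.

Suppose that $f$ is an $O(4)$-covariant function of the loop momenta alone. Substituting $g_i\to gg_i$ for all $i$ shows that $\langle f\rangle$ is, at each point, a $\mathbb G$-invariant tensor. The reflection of axis $\nu$ acts on Dirac matrices by conjugation with $\gamma_5\gamma_\nu$, which changes the sign of $\gamma_\nu$ only. The reflections therefore force the following forms after averaging:

- A Dirac matrix without vector indices is proportional to the identity.
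- A Dirac matrix with one index $\nu$ is $z_\nu\gamma_\nu$ (no sum).
- A numerical tensor of rank two is diagonal, and one of rank three vanishes.

The cyclic permutation makes the $z_\nu$ equal, and likewise the diagonal entries.

To keep track of chord labels we use commuting variables $\zeta_i$ with $\zeta_i^2=0$. A *series* is $X=\sum_U\zeta_UX_U$, where $\zeta_U=\prod_{i\in U}\zeta_i$. The coefficient $X_U$ is a symmetric function of the $k_i$ with $i\in U$, and it is the same function for all sets of equal size. Functions of a series are defined by Taylor expansion, which terminates in each coefficient.

We call $X$ *integrable* if every $X_U\prod_{i\in U}D(k_i)$ is absolutely integrable. In a product of series the factors depend on disjoint sets of chord momenta. Products of integrable series are therefore integrable, the average factorises, and so does the integration

$$\mathcal E[X]=\sum_n\frac{e^{2n}}{n!}\int_{k_1}\!\cdots\!\int_{k_n}X_{\{1,\dots,n\}}\prod_iD(k_i).\tag{3.3}$$

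## 4 Four-dimensional amplitude for $H\to\gamma\gamma$ at all loops

For a graph $G$, let $I_G$ be the product of its fermion propagators, a factor $-i\gamma_\rho$ for each photon vertex and a factor 1 for the Higgs vertex. Indices are contracted along chords, and a trace is taken if the loop is closed. The symbol $\sum'$ denotes a sum over graphs with weight $2^{-|U|}\zeta_U$, where $U$ is the set of chord labels. The bare integrand and the bare inverse propagator are

$$I^{\mu\nu}(m)={\sum_\Gamma}'I^{\mu\nu}_\Gamma,\qquad \mathcal K(p;m)=i\gamma\cdot p+m-{\sum_{\text{1PI self-energies}}}^{\!\!\prime}\;I_\lambda .\tag{4.1}$$

The diagrams follow rule (2.3), and $p$ flows along the fermion line. By section 3,

$$\langle\mathcal K(p;m)\rangle=B(m)+iA(m)\,\gamma\cdot p+O(p^2),$$

with scalar series $A=1+\dots$ and $B=m+\dots$. We define the shifted mass $\hat m=m+\sum_{U\ne\emptyset}\zeta_U\,\delta m_U$ by

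$$B(\hat m)=m\,A(\hat m).\tag{4.2}$$

This is an algebraic recursion with a unique solution, and each $\delta m_U$ is a rational function.

**Main result.** *For every $L=n+1\ge1$ and $0<s<4m^2$, the integral*

$$\boxed{\;\mathcal A^{(L)}=-\frac{e^{2L}}{v\,n!}\int_\ell\int_{k_1}\!\cdots\!\int_{k_n}\ \prod_{i=1}^nD(k_i)\ \Big[\hat m\,P_{\mu\nu}\big\langle I^{\mu\nu}(\hat m)\big\rangle\Big]_{\{1,\dots,n\}}\;}\tag{4.3}$$

*converges absolutely on $\mathbb R^{4L}$. It equals the limit $d\to4$ of the renormalised $L$-loop amplitude with one fermion loop. The renormalised mass $m$ is defined by requiring the Feynman-gauge inverse propagator to be proportional to $i\gamma\cdot p+m+O(p^2)$.*

To display the lowest orders, set $T=mP_{\mu\nu}\langle I^{\mu\nu}(m)\rangle$ and let a prime denote $\partial/\partial m$. The bracket in eq. (4.3) is $T_\emptyset$ at one loop, $T_1+\delta m_1T_\emptyset'$ at two loops, and

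$$T_{12}+\delta m_1T_2'+\delta m_2T_1'+\delta m_{12}T_\emptyset'+\delta m_1\delta m_2T_\emptyset''\tag{4.4}$$

at three loops. From $\mathcal K_i=\gamma_\rho S(p+k_i)\gamma_\rho$ we find, with $\Delta_i=k_i^2+m^2$,

$$A_i=\frac{k_i^2+2m^2}{\Delta_i^2},\qquad B_i=\frac{4m}{\Delta_i},\qquad\delta m_i=-m\,\frac{3k_i^2+2m^2}{\Delta_i^2}.\tag{4.5}$$

The next order of eq. (4.2) gives

$$\delta m_{12}=mA_{12}-B_{12}-A_1\delta m_2-A_2\delta m_1+(\delta m_1\delta m_2)',\tag{4.6}$$

where $A_{12}$ and $B_{12}$ are read from the average of

$$-\big[\gamma_\rho S(p+k_1)\gamma_\sigma+\gamma_\sigma S(p+k_2)\gamma_\rho\big]S(p+k_1+k_2)\gamma_\sigma S(p+k_1)\gamma_\rho+\{1\leftrightarrow2\}.\tag{4.7}$$

Equations (4.4)–(4.7) are the complete local renormalisation at three loops. The mass shift itself cannot be dropped, since $D(k_1)\delta m_1\sim-3m/k_1^4$ is not integrable.

## 5 Cancellation of UV singularities at all loops

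We introduce an auxiliary integrand in which every part is subtracted, and which is therefore integrable. We then show that its projected average coincides point by point with the integrand of eq. (4.3), up to an integrable factor.

### 5.1 The auxiliary integrand

Give the fermion propagators an independent real mass $m'\neq0$. For a part $\lambda$, let $t_\lambda$ take the Taylor polynomial of degree $\omega_\lambda$ in its external momenta and in $m'-m$, at fixed internal chord momenta. For a full diagram we set $m'=m$, and $t_\Gamma$ takes the Taylor polynomial of degree one in $p_1,p_2$ at fixed $\ell$ and $k_i$. Define recursively

$$\bar R_G=\sum_WI_{G/W}\prod_{\lambda\in W}C_\lambda,\qquad C_G=-t_G\bar R_G,\qquad R_G=\bar R_G+C_G .\tag{5.1}$$

Here $W$ runs over the sets of vertex-disjoint parts properly contained in $G$, including the empty set.

Appendix A shows that $R_\Gamma\prod D(k_i)$ is absolutely integrable. It shows the same for $R_\lambda\prod D(k_i)$ and all its derivatives in $m'$, when $\lambda$ is a self-energy at $p=0$.

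### 5.2 Vertices and self-energies

Write the sum of the self-energy counter-terms as

$$-{\sum}'C_\lambda=K(p)=K_0+(m'-m)K_H+ip_\nu K_\nu .\tag{5.2}$$

The counter-terms of the photon vertex then sum to $-iK_\nu$, and those of the Higgs vertex to $K_H$. This is Ward's identity [14] at fixed chord momenta, and we prove it by induction on the number of chords.

Apply $\partial/\partial p_\nu$ to $\sum'\bar R_\lambda$, summed over self-energies. On a propagator it gives $S(-i\gamma_\nu)S$. On an inner self-energy counter-term it gives $-iK_\nu$, which is the vertex counter-term by the induction hypothesis. Vertex counter-terms do not depend on $p$. Every term of $\sum'\bar R_\lambda$ for the photon vertex at zero photon momentum arises exactly once in this way. Setting $p=0$ and $m'=m$ completes the induction. For the Higgs vertex one uses $-\partial/\partial m'$ instead.

Now organise the pairs $(\Gamma,W)$ according to the diagram $\Gamma_0$ of property (b). Each vertex of $\Gamma_0$ is either bare or a counter-term, and each line carries any number of insertions $-K$. By property (b), the momenta are those of $\Gamma_0$. The chord momenta of a contracted part occur only in the coefficients $K_0$, $K_H$ and $K_\nu$.

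The average therefore acts on each of these coefficients separately. By section 3 it replaces them by scalar series $\kappa_0$, $\kappa_H$ and $Z$,

$$\langle K_0\rangle=\kappa_0,\qquad\langle K_H\rangle=\kappa_H,\qquad\langle K_\nu\rangle=(Z-1)\gamma_\nu .\tag{5.3}$$

Each photon vertex of $\Gamma_0$ is thus multiplied by $Z$, and the Higgs vertex by $1+\kappa_H$. Each line sums to

$$\big[i\gamma\cdot q+m'+\langle K(q)\rangle\big]^{-1}=Z^{-1}S\big(q;\hat m(m')\big),\qquad\hat m(m')=\frac{m+\kappa_0+(m'-m)(1+\kappa_H)}Z,\tag{5.4}$$

where $q$ is held fixed in the average.

A 1PI self-energy has one more vertex than it has fermion lines. Applying the same resummation to it gives

$$\Big\langle i\gamma\cdot p+m'-{\sum}'R_\lambda\Big\rangle=Z\,\big\langle\mathcal K(p;\hat m(m'))\big\rangle .\tag{5.5}$$

At $m'=m$ the left-hand side is $i\gamma\cdot p+m+O(p^2)$. Hence $\hat m(m)$ solves eq. (4.2), and it is the shifted mass $\hat m$.

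A closed loop has one more fermion line than it has photon vertices, so

$$\Big\langle{\sum}'\bar R_\Gamma^{\mu\nu}\Big\rangle=\frac{1+\kappa_H}Z\,\big\langle I^{\mu\nu}(\hat m)\big\rangle .$$

Equivalently,

$$\hat m\,\big\langle I^{\mu\nu}(\hat m)\big\rangle=y\,\Big\langle{\sum}'\bar R^{\mu\nu}_\Gamma\Big\rangle,\qquad y=\frac{m+\kappa_0}{1+\kappa_H}.\tag{5.6}$$

### 5.3 Normalisation of the Higgs boson vertex

Neither $\kappa_0$ nor $\kappa_H$ is integrable, but chiral symmetry implies that $y$ is. At $p=0$, eq. (5.5) reads

$$m'+\beta(m')=Z\,B\big(\hat m(m')\big),\qquad\beta(m')=-\Big\langle{\sum}'R_\lambda\Big\rangle_{p=0}.\tag{5.7}$$

The series $\beta$ has no term without chords and vanishes at $m'=m$. It is integrable, together with its derivatives, at every $m'\ne0$.

The function $B$ is odd. Indeed, it is obtained from the trace of a chain with an even number of vertices and an odd number of propagators. Every non-zero term therefore has an odd power of the mass in its numerator.

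Equation (5.4) can be written $\hat m(m')=(1+\kappa_H)(m'-m+y)/Z$, so that $\hat m(m-2y)=-\hat m(m)$. The right-hand side of eq. (5.7) equals $m$ at $m'=m$, and hence $-m$ at $m'=m-2y$. This gives

$$y=m+\tfrac12\,\beta(m-2y).\tag{5.8}$$

Iterating from $y=m$ expresses each coefficient of $y$ through finitely many products of $\beta(-m)$ and its derivatives. Thus $y$ is integrable. For one chord, eqs. (5.6) and (5.8) both give $y_1=-8m^3/\Delta_1^2$.

### 5.4 The overall UV counter-term

The overall counter-term has the form

$$C_\Gamma^{\mu\nu}=c^{\mu\nu}+p_{1\rho}\,c_1^{\mu\nu\rho}+p_{2\rho}\,c_2^{\mu\nu\rho},$$

with covariant coefficients that depend only on the loop momenta. After averaging, the tensors of rank three vanish and $c^{\mu\nu}$ is proportional to $\delta^{\mu\nu}$, which the projector annihilates. We may therefore replace $\bar R_\Gamma$ by $R_\Gamma$ in eq. (5.6):

$$\hat m\,P_{\mu\nu}\big\langle I^{\mu\nu}(\hat m)\big\rangle=y\,P_{\mu\nu}\Big\langle{\sum}'R^{\mu\nu}_\Gamma\Big\rangle .\tag{5.9}$$

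This identity holds at every point of loop-momentum space. Both factors on the right are integrable, which proves that eq. (4.3) converges absolutely.

To identify its value, perform the subtractions (5.1) in $d$ dimensions. After integration, rotational invariance gives the structure (5.3), so eqs. (5.4)–(5.8) hold with the average replaced by integration. By eq. (5.6), the integral of $-(e^2/v)\,y\sum'\bar R_\Gamma^{\mu\nu}$ is then the dimensionally regularised amplitude. Its Yukawa coupling is the bare mass over $v$, and the bare mass is fixed by the stated renormalisation condition.

This amplitude is analytic near $p_1=p_2=0$ and transverse in both photons, also off shell. Differentiating $p_{1\mu}\mathcal A^{\mu\nu}=0$ at $p_1=0$ gives $\mathcal A^{\mu\nu}(0,p_2)=0$, and similarly $\mathcal A^{\mu\nu}(p_1,0)=0$. Its Taylor polynomial of degree one vanishes. The overall counter-terms therefore integrate to zero in their sum, for any $d$, and $\bar R_\Gamma$ may again be replaced by $R_\Gamma$.

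By eq. (5.8), the amplitude now involves only the integrals of $R_\Gamma$, $R_\lambda$ and mass derivatives of $R_\lambda$. These satisfy the UV and infrared power-counting conditions at $d=4$. We use the standard property of dimensional regularisation that such subtracted integrals are analytic at $d=4$ and take their ordinary four-dimensional values there [17]. Since $\mathcal E$ factorises, the limit is $-e^2/v$ times the integral of eq. (5.9). This completes the proof of the main result.

Gauge invariance also answers the question of ref. [5], whose subtraction differs from ours. Suppose the local counter-terms of the proper subgraphs integrate to those of a gauge-invariant scheme. The amplitude with these counter-terms is already finite, because the operator $hA_\mu A_\mu$ is forbidden. The fully subtracted integral is finite by construction. Their difference, the integrated overall counter-term, thus has no poles. This elementary argument holds at any order, for every infrared-finite amplitude whose external fields admit no gauge-invariant counter-term.

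## 6 Dual representation

The group $\mathbb G$ mixes energies with three-momenta. To apply LTD we use instead the group $\mathbb G'$ generated by the four reflections and the cyclic permutation of the three spatial axes. As on an anisotropic lattice [16], this requires one more scalar series.

Replace $\gamma_j$ by $\hat c\,\gamma_j$, for $j=1,2,3$, in all propagators and photon vertices. The average of the inverse propagator over $\mathbb G'$ is

$$B+iA_4\gamma_4p_4+iA_s\,\boldsymbol\gamma\cdot\mathbf p+O(p^2).$$

We fix $\hat m=m+\dots$ and $\hat c=1+\dots$ by

$$B(\hat m,\hat c)=m\,A_4(\hat m,\hat c),\qquad A_s(\hat m,\hat c)=A_4(\hat m,\hat c).\tag{6.1}$$

*With these changes, eq. (4.3) remains absolutely convergent and has the same value.* Indeed, eq. (5.3) becomes $\langle K_\nu\rangle=(Z_\nu-1)\gamma_\nu$, with a common value $Z_s$ on the spatial axes. Sections 5.2 and 5.3 go through with $Z=Z_4$ and $\hat c=Z_s/Z_4$. The averaged tensor $c^{\mu\nu}$ is diagonal with equal spatial entries, so the projector (3.1) still annihilates it. Hence eq. (5.9) holds. The integral of its right-hand side does not depend on the group, since eq. (5.8) fixes $\mathcal E[y]$ in terms of $\mathcal E[\beta]$.

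We can now integrate the $L$ energies by residues, term by term. These integrals converge, since a 1PI subgraph with $l\ge1$ loops has at most $l$ energy integrations and an integrand of degree at most $1-4l$. The reflections of the energies drop out. What remains consists of the ordinary dual integrands [6] of the bare diagrams and self-energies, and their derivatives in the two parameters, averaged over 24 images of each three-momentum.

By Fubini's theorem, this dual integrand is absolutely integrable on $\mathbb R^{3L}$. By eq. (2.4) and dominated convergence, it is continuous wherever all $\mathbf k_i\ne0$. All threshold singularities of the individual cuts thus cancel, as the causal form of LTD [6] also shows.

## 7 Universal amplitude at two loops

At two loops, fermions ($f=t$) and charged scalars ($f=\phi$) can be treated together. For scalars the subgraph with both external photons diverges, so property (a) fails. In this section we therefore assign $\ell\pm p_{12}/2$ to the two lines adjacent to the Higgs vertex in every diagram.

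We use the second-order form of the fermion loop [18]. With $\Pi=-i\partial+eA$, traces of an odd number of Dirac matrices vanish, so

$${\rm tr}\,(i\gamma\cdot\Pi+m)^{-1}=m\,{\rm tr}\,[(\gamma\cdot\Pi)^2+m^2]^{-1}$$

at fixed $\ell$. Both particles then have the propagator $1/(q^2+m^2)$, the two-photon vertex $-2\delta^{\mu\nu}$ and the one-photon vertex $-(q+q')^\mu-\sigma_f^\mu(q'-q)$. Here $\sigma_\phi^\mu=0$ and $\sigma_t^\mu(k)=\frac12[\gamma\cdot k,\gamma^\mu]$.

Let $F(\ell)$ and $F_1(\ell,k)$ be the sums of the diagrams with no chord and with one chord. They are built from these rules without the factor $D(k)$, traced, and contracted with $P_{\mu\nu}$. With $\Delta=k^2+m^2$, the two-loop amplitude is the absolutely convergent integral

$$\mathcal A^{(2,f)}=\frac{2m^2e^4}v\,N_f\int_\ell\int_k\frac1{k^2}\Big\langle F_1(\ell,k)-\big(q_f+m^2w_f\big)\frac{\partial F(\ell)}{\partial m^2}-w_fF(\ell)-\frac{b_f}\Delta\big[F(\ell+k)-F(\ell)\big]\Big\rangle .\tag{7.1}$$

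If $m$ is the $\overline{\rm MS}$ mass at the scale $\mu$, then

$$w_f=\frac{r_f}{k^2+\mu^2\exp(5/6)},\qquad\begin{array}{c|cccc}f&N_f&r_f&q_f&b_f\\\hline t&-1/2&6&0&4\\\phi&1&3&3&1\end{array}\tag{7.2}$$

where $N_f$ now denotes the normalisation of the loop. The three numbers $r_f$, $q_f$ and $b_f$ replace all the single and double UV counter-terms of ref. [5].

### 7.1 Derivation

**Fermions.** The only step of section 5 that changes concerns the Higgs vertex counter-term. It now multiplies the one-loop chain at $\ell\pm k$ rather than at $\ell$, and the difference of the two must be added to the integrand. Explicitly,

$$K_H=-\frac4\Delta+\frac{8m^2+4im\,\gamma\cdot k}{\Delta^2}.$$

The first term gives $b_t=4$. The second is integrable against $D(k)$. As in section 5.4, the chain that it multiplies may be replaced by its Taylor-subtracted form, which is integrable in $\ell$. Its contribution to the difference is then absolutely convergent and vanishes by a shift of $\ell$, so we drop it. This gives eq. (7.1) with $w_t=-2\delta m_1/m$.

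**Scalars.** Every divergent proper subgraph contains the chord, so appendix A applies. In a background with Higgs coupling $y\,h\,\phi^\dagger\phi$, these subgraphs are generated by the operator

$$4-(2\Pi+k)_\rho\big[(\Pi+k)^2+m^2+yh\big]^{-1}(2\Pi+k)_\rho .$$

Their Taylor polynomials are its terms up to order $\Pi^2$ or $h$. After averaging, these are

$$3+\frac{m^2}\Delta+\frac{k^2}{\Delta^2}\,yh+z\,\Pi^2,\qquad z=-\frac4\Delta+\frac{3k^2}{\Delta^2}-\frac{k^4}{\Delta^3}.$$

Subtracting them and rescaling as in section 5.2 gives, with $w_\phi=1/\Delta-z$,

$$\hat m^2=m^2-\zeta\,(3+m^2w_\phi),\qquad\hat y=y\,\big[1-\zeta\,(w_\phi-m^2/\Delta^2)\big].$$

In $d$ dimensions the constant 3 becomes $d-1$ and gives a scaleless integral. The bare relation $\hat y=2\hat m^2/v$ therefore requires $y=(2m^2/v)(1-\zeta\,m^2/\Delta^2)$. This series is integrable, and it gives $\hat y=(2m^2/v)(1-\zeta w_\phi)$.

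The only divergent proper subgraph containing the Higgs vertex has the counter-term $-1/\Delta+m^2/\Delta^2$. Treating it as for fermions gives $b_\phi=1$. The overall counter-term drops out as in section 5.4, and eq. (7.1) follows.

**Conversion to $\overline{\rm MS}$.** So far $m$ is the zero-momentum mass. In $d$ dimensions the two functions are

$$w_t=\frac4\Delta+\frac{4(d-2)}d\frac{k^2}{\Delta^2},\qquad w_\phi=\frac5\Delta-\Big(1+\frac8d\Big)\frac{k^2}{\Delta^2}+\frac4d\frac{k^4}{\Delta^3}.$$

With $N_\epsilon=1/\epsilon-\ln(m^2/\mu^2)$, the integrals $16\pi^2\int_kD\,w_f$ are $6N_\epsilon+3$ and $3N_\epsilon+4$. In four dimensions, the integrals $\int_0^{\Lambda^2}dk^2\,w_f$ behave at large $\Lambda$ as $6\ln(\Lambda^2/m^2)-2$ and $3\ln(\Lambda^2/m^2)+\frac32$.

Passing to the $\overline{\rm MS}$ mass subtracts the finite parts of the former from the latter. In both cases the result is $r_f[\ln(\Lambda^2/\mu^2)-\frac56]$. The function (7.2) has this integral and differs from the original $w_f$ by an integrable term, which proves eq. (7.2).

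### 7.2 Comparison with the heavy-mass limit

For $s\to0$, the Higgs vertex acts as a mass derivative on the term of the effective action quadratic in the field strength. Set $\mathcal F=e^2F_{\mu\nu}F_{\mu\nu}$ and $a=e^2/16\pi^2$. For a fermion, that term is

$$\frac{\mathcal F}{48\pi^2}\ln\frac{\Lambda^2}{m^2}+\frac{3a}2\int\frac{dk^2}{k^2}\,\varphi(k^2/m^2),$$

where $\varphi/k^4$ is the contribution of order $\mathcal F$ to the one-loop vacuum polarisation. The heavy-quark gluon-condensate coefficient [19] gives $\varphi(0)=0$ and $\varphi(\infty)=-\mathcal F/24\pi^2$.

The mass shift does not contribute, because the one-loop limit is independent of $m$. Applying $m^2\partial/\partial m^2$ under the integral gives $-(\mathcal F/48\pi^2)(1-3a)$. With $a\to C_F\alpha_s/4\pi$, this is the known factor $1-\alpha_s/\pi$ [1].

## 8 Conclusion

We have proved that the $H\to\gamma\gamma$ amplitude with one fermion loop has an absolutely convergent four-dimensional representation at every order, in which only the mass is renormalised. The momentum assignment keeps $\ell$ outside all divergent proper subgraphs. The finite average makes $Z_1=Z_2$ act point by point and, together with the projector, removes the overall divergence. The dual form needs one further scalar series. At two loops a single formula covers fermions and scalars.

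The convergence proof also allows $D(k)$ to be the renormalised photon propagator at any fixed order, since this only adds logarithms. Through four loops, this accounts for all QED diagrams in which the three external particles couple to the same fermion loop.

We have not treated light-by-light subgraphs, singlet diagrams, non-abelian vertices or kinematics above threshold. Scalars beyond two loops require a quartic coupling and are not covered either. The number of images in the average grows exponentially with $L$, and we have not studied the numerical performance of the representation.

## A Power counting for the auxiliary integrand

The estimates below are versions of the theorems of Zimmermann [11] and of Hahn and Zimmermann [20]. We prove them for our routing, with complex external momenta and massless photons.

The Taylor operators never act on photon propagators. We first replace each $D(k_i)$ by $1/(k_i^2+m^2)$ and include these factors in $I_G$. The argument also covers the two-loop scalar diagrams, with the corresponding values of $\omega$ and Taylor expansion in the momenta only.

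### A.1 Degrees

Let $G$ be a part or a full diagram with $N$ loops, and let $V\subset\mathbb R^N$ be a subspace of dimension $h$. Shift the loop momenta by $\tau u$, with $u$ generic in $V\otimes\mathbb R^4$, and let $\deg$ denote the degree for $\tau\to\infty$. A line is *hard* if its momentum depends on $\tau$, and *soft* otherwise. We claim that

$$\deg R_G\le-4h-1\quad(h>0),\qquad\qquad\deg C_G^{(j)}\le\omega_G-j-4h,\tag{A.1}$$

where $C_G^{(j)}$ is the coefficient of any monomial of degree $j\le\omega_G$ in $C_G$. The second bound is trivial for $h=0$. We assume it for all smaller parts and all subspaces.

Consider a connected subgraph $\Lambda\subseteq G$ whose legs are all soft. Let $h_\Lambda$ be the dimension of the space of shifts that $V$ induces on its lines. Split $\bar R_\Lambda=\bar X_\Lambda+Y_\Lambda$, where $\bar X_\Lambda$ collects the terms of eq. (5.1) in which every line of $\Lambda/W$ is hard. Put $X_\Lambda=\bar X_\Lambda+C_\Lambda$, with $C_\Lambda=0$ unless $\Lambda$ is a part or the full diagram. We show by induction on the number of lines that

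$$\deg X_\Lambda\le-4h_\Lambda-1,\qquad\deg Y_\Lambda\le-4h_\Lambda-1\qquad(h_\Lambda>0).\tag{A.2}$$

For $h_\Lambda=0$ there is no dependence on $\tau$.

**The terms with a soft line.** For a term of $Y_\Lambda$, delete from $\Lambda$ the soft lines of $\Lambda/W$. The connected components $\Lambda_a$ are smaller than $\Lambda$ and have soft legs. Summing over all $W$ with the same deleted lines gives their propagators times $\prod_aX_{\Lambda_a}$. A shift is determined by its restrictions to the components, so $\sum_ah_{\Lambda_a}\ge h_\Lambda$. The bound on $Y_\Lambda$ follows from the induction hypothesis.

The same bound holds for $t_\Lambda Y_\Lambda$. Indeed, no denominator vanishes, so the coefficients of the expansion in $1/\tau$ are regular in the external momenta and in $m'$.

**The terms with only hard lines.** If $\bar X_\Lambda$ has a term, then $\Lambda$ is 1PI, because a bridge of a graph with soft legs is soft. For such a term, let $l$ be the number of loops of $\Lambda/W$. Let $h_\lambda$ be the dimension of the projection of $V$ on the chord momenta of $\lambda\in W$. A shift on $\Lambda$ is determined by the shift on $\Lambda/W$ and by these projections. Hence $h_\Lambda\le l+\sum h_\lambda$.

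By the assumed bound, $C_\lambda$ has degree at most $\omega_\lambda-4h_\lambda$, even if its external momenta are hard. The whole term therefore has degree at most $\omega_\Lambda-4l-4\sum h_\lambda\le\omega_\Lambda-4h_\Lambda$. In every factor, each power of an external momentum of $\Lambda$, or of $m'-m$, lowers this bound by one. Thus

$$\bar X_\Lambda=\sum_{j\ge0}\tau^{\omega_\Lambda-4h_\Lambda-j}\,x_j,\tag{A.3}$$

where $x_j$ is a polynomial of degree at most $j$ in those variables.

If $\omega_\Lambda<0$, this proves eq. (A.2). If $\Lambda$ is a part or the full diagram, then

$$X_\Lambda=(1-t_\Lambda)\bar X_\Lambda-t_\Lambda Y_\Lambda .$$

The operator $1-t_\Lambda$ removes all terms of eq. (A.3) with $j\le\omega_\Lambda$, and eq. (A.2) follows again.

Finally take $\Lambda=G$. The first bound in eq. (A.1) follows from $R_G=X_G+Y_G$. The second follows from $C_G=-t_G\bar X_G-t_GY_G$ and eq. (A.3). Derivatives in the masses do not raise any of these degrees.

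### A.2 Absolute convergence

Write $R_G$ as a polynomial divided by a product of propagator denominators. By eq. (2.4), each denominator is comparable in modulus to $[q_a]^2$. Here $[q]=\sqrt{q^2+m^2}$, and $q_a$ is a real linear combination of the loop momenta.

At a given point, choose $u_1,\dots,u_N$ successively, with $u_r$ a shortest $q_a$ that is linearly independent of its predecessors as a combination of loop momenta. Then $|u_1|\le\dots\le|u_N|$. If $u_r$ is the last element in the expansion of $q_a$, we have $|u_r|\le|q_a|\le{\rm const}\times|u_r|$.

Expanding the numerator in monomials of the $u_r$ therefore bounds $|R_G|$ by a finite sum of terms $\prod_r[u_r]^{\alpha_r}$. Equation (A.1), applied with $u_1,\dots,u_{r-1}$ fixed, gives $\sum_{r'\ge r}(\alpha_{r'}+4)\le-1$ for each $r$. In units $m=1$, and with $[u_0]=1$,

$$\prod_r[u_r]^{\alpha_r+4}=\prod_r\left(\frac{[u_r]}{[u_{r-1}]}\right)^{\sum_{r'\ge r}(\alpha_{r'}+4)}\le\frac1{[u_N]}\le\prod_r[u_r]^{-1/N}.$$

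There are finitely many possible bases, so

$$|R_G|\le{\rm const}\times\sum_{\rm bases}\ \prod_{r=1}^N[u_r]^{-4-1/N}.\tag{A.4}$$

The right-hand side is integrable, and remains so when multiplied by any power of logarithms.

Restoring the massless photons multiplies $R_G$ by $\prod_i(1+m^2/k_i^2)$. The integral of this factor over a unit cube is bounded uniformly in the position of the cube. The right-hand side of eq. (A.4) varies by a bounded factor on each cube. Summing over cubes proves absolute convergence.
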